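\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\fc{\mathfrak{c}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Degenerate quasilinear SPDEs in $BV$]{On the solvability of degenerate quasilinear stochastic PDEs in the space of functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasilinear, arbitrarily degenerate parabolic SPDEs are studied on the torus. The diffusion, the transport and the noise may all depend on the position and on the solution. The equations are shown to be well posed and to preserve bounded variation, where for space dependent noise only half a derivative was known to be preserved. No regular factorization of the diffusion matrix is assumed. The optimal rate of the vanishing viscosity approximation is also obtained.
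\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spatial regularity of solutions of scalar quasilinear SPDEs whose second order part may degenerate in an arbitrary way. The class includes stochastic conservation laws, convection-diffusion models of sedimentation and two-phase flow, and equations with conservative noise. Since shocks form, bounded variation ($BV$) is the most that can be expected of a solution. It is also the regularity on which sharp error estimates rest. We ask whether it is preserved when the coefficients depend on the position $x$.

For deterministic equations the $BV$ theory goes back to Kruzhkov \cite{Kr} and to Vol'pert and Hudjaev \cite{VH}; see also \cite{WZYL}. When the diffusion matrix $a$ depends on $x$, the versions of the gradient estimate known to us require
\begin{equation}\label{VH}
|(D_la)\lambda|^2\le N\,a^{ij}\lambda^i\lambda^j,\qquad \lambda\in\bR^d,\quad l=1,\dots,d,
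\end{equation}
which fails as soon as the kernel of $a$ rotates. Uniqueness and continuous dependence were obtained in \cite{CP} for $a=a(u)$, and in \cite{CK} for $x$-dependent matrices with a sufficiently regular factorization. The recent local $BV$ estimates of \cite{EIKM} concern isotropic diffusion with a linear drift.

For stochastic equations the gap is wider. Well-posedness is known from \cite{FN}, \cite{DV}, \cite{DHV}, \cite{GH}, and for nonlinear gradient noise from \cite{LPS}, \cite{FG}, \cite{DG}. In \cite{CDK} a $BV$ estimate is proved for conservation laws with a noise $g(u)\,dw$ that does not depend on $x$. For a noise $g(x,u)\,dw$, the estimates of \cite{DV}, \cite{CDK} and \cite{DHV} propagate at most half a derivative in $L_1$. Fractional estimates for heterogeneous equations are developed in \cite{CPa}, and a fractional smoothing effect under a nondegeneracy condition is proved in \cite{GH}. As far as we know, it has remained open whether $BV$ is preserved under general space dependent noise, even for Burgers' equation.

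We show that it is. Theorem \ref{main} gives existence, uniqueness and a bound on all moments of the total variation, for equations containing $x$-dependent anisotropic diffusion, multiplicative noise and nonlinear gradient noise at the same time. Condition \eqref{VH} is not needed, nor is any factorization of $a$. Theorem \ref{stab} gives continuous dependence on the coefficients, with the optimal exponent for the diffusion matrix.

The method comes from the work of Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} on linear equations. They estimate the Euclidean length of the whole gradient, not its components one by one, and they control the derivatives of the degenerate matrix by Oleinik's inequality. We apply both devices in $d+1$ variables, to the indicator of the subgraph of the solution. The quantity we estimate is therefore the area of the graph, and the vertical component of its normal absorbs the It\^o correction. From Oleinik's inequality we deduce that $(D\sqrt\alpha)\sqrt\alpha$ is Lipschitz continuous for every nonnegative $C^{1,1}$ matrix $\alpha$, although $D\sqrt\alpha$ may be discontinuous. That $\sqrt\alpha$ itself is Lipschitz is the classical result of \cite{Fr} and \cite{PS}. The kinetic formulation and the doubling of variables are taken from \cite{Kr}, \cite{CP}, \cite{DV} and \cite{DHV}. Running Gronwall's argument on a doubled functional whose kernel has heavy tails is an idea we know from \cite{BJ}.

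We finish with the notation. We fix $T<\infty$ and a probability space with a filtration $(\cF_t)$ satisfying the usual conditions, carrying independent $(\cF_t)$-Wiener processes $w^1,w^2,\dots$. Functions on $\bT=\bR^d/\mathbb Z^d$ are identified with periodic functions on $\bR^d$. We write $|\cdot|_p$ for the norm of $L_p=L_p(\bT)$, $V(u)$ for the total variation of $u$ over $\bT$, and $BV$ for the set of $u\in L_1$ with $V(u)<\infty$. Points of $\bT\times\bR$ are denoted by $z=(x,\xi)$, and $(\chi,\phi)=\int_{\bT\times\bR}\chi\phi\,dz$. For a function of $z$, $D_i$ is the partial derivative in $x^i$, $D=(D_1,\dots,D_d)$, and $\nabla=(D,\partial_\xi)$. Square matrices carry the operator norm. Repeated indices are summed. Constants denoted by $N$ depend only on $K$, $T$, $d$ and $q$, unless something else is said.

\section{Formulation}

We consider the equation
\begin{equation}\label{eq}
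\begin{split}
du_t={}&\big[D_i\big(a^{ij}_t(x,u_t)D_ju_t\big)+b^i_t(x,u_t)D_iu_t+f_t(x,u_t)\big]\,dt\\
&+\big[\sigma^{ik}_t(x,u_t)D_iu_t+g^k_t(x,u_t)\big]\,dw^k_t
\end{split}
\end{equation}
on $[0,T]\times\bT$, where the outer $D_i$ is the total derivative, with a nonrandom initial value
\begin{equation}\label{ini}
u_0=\psi\in L_2 .
\end{equation}
The coefficients are Borel functions of $(t,x,\xi)$. The matrix $a$ is symmetric, and $\sigma^i=(\sigma^{ik})_{k\ge1}$ and $g=(g^k)_{k\geq1}$ take values in $l_2$. Let $K$ be a constant.

\begin{assumption}\label{Ax}
The functions $a$ and $\sigma$ are continuously differentiable in $x$, and
$$
|a|+|\sigma|+|Da|+|D\sigma|\le K,\qquad |b|+|f|+|g|\le K(1+|\xi|).
$$
The functions $Da$, $D\sigma$, $b$, $f$, $g$ are Lipschitz in $x$, and $f$ is Lipschitz in $\xi$, with constant $K$.
\end{assumption}

\begin{assumption}\label{Au}
One of the following two conditions holds.
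\begin{enumerate}
\item[(i)] For each $t$ the functions $a$ and $\sigma$ are continuously differentiable in $z$, and $a$, $\sigma$, $\nabla a$, $\nabla\sigma$, $b$, $g$ and $\sigma^{ik}\nabla g^k$, $i=1,\dots,d$, are Lipschitz in $z$ with constant $K$.
\item[(ii)] $g=0$, and $a$, $\sigma$, $b$ are uniformly continuous in $\xi$, uniformly with respect to $(t,x)$.
\end{enumerate}
\end{assumption}

The condition on $\sigma^{ik}\nabla g^k$ is void if $\sigma=0$, and it holds if $\nabla g$ is Lipschitz.

\begin{assumption}\label{Ap}
The matrix $\alpha^{ij}=2a^{ij}-\sigma^{ik}\sigma^{jk}$ is nonnegative definite for all $(t,x,\xi)$.
\end{assumption}

Let $\tau=\sqrt\alpha$ be the nonnegative square root. It is Lipschitz in $x$ by Lemma \ref{root} below. For $\phi\in C_c^\infty(\bT\times\bR)$ put
\begin{align*}
L_t\phi&=D_j(a^{ij}_tD_i\phi)-D_i(b^i_t\phi)-D_i(\sigma^{ik}_tg^k_t\partial_\xi\phi),\\
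M^k_t\phi&=-D_i(\sigma^{ik}_t\phi)+\partial_\xi(g^k_t\phi).
\end{align*}
With a process $u$ we associate $\chi_t(x,\xi)=\mathbf 1_{\xi<u_t(x)}$. The following is the notion of kinetic solution of \cite{CP}, \cite{DV}, \cite{DHV}, written for \eqref{eq}.

\begin{definition}\label{def}
An adapted process $u$ with continuous paths in $L_1$, such that $u_0=\psi$ and $\sup_t|u_t|_2<\infty$ (a.s.), is a solution of \eqref{eq}--\eqref{ini} if there are a measurable $\bR^d$-valued function $U$ with $\int_0^T|U_t|_2^2\,dt<\infty$ (a.s.) and a random finite measure $m$ on $[0,T]\times\bT\times\bR$ with the following properties.
\begin{enumerate}
\item[(a)] For $\phi\in C_c^\infty(\bT\times\bR)$, $k=1,\dots,d$ and almost every $(\omega,t)$,
$$
\int_\bT\phi(x,u_t)U^k_t\,dx=-\big(\chi_t,D_i(\tau_t^{ik}\phi)\big).
$$
\item[(b)] Almost surely $m(dt,dx,d\xi)\ge\frac12|U_t(x)|^2\,\delta_{u_t(x)}(d\xi)\,dx\,dt$.
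\item[(c)] For $\phi\in C_c^\infty(\bT\times\bR)$, almost surely for all $t\in[0,T]$,
\begin{align*}
(\chi_t,\phi)={}&(\chi_0,\phi)+\int_0^t\Big\{(\chi_s,L_s\phi)+\int_\bT\big(f_s\phi+\tfrac12|g_s|^2\partial_\xi\phi\big)(x,u_s)\,dx\Big\}ds\\
&-\int_{[0,t]\times\bT\times\bR}\partial_\xi\phi\,dm+\int_0^t(\chi_s,M^k_s\phi)\,dw^k_s .
\end{align*}
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Under Assumptions \ref{Ax}, \ref{Au} and \ref{Ap}, problem \eqref{eq}--\eqref{ini} has a unique solution $u$. If $v$ is the solution with initial value $\tilde\psi$, then for every $q>0$
\begin{equation}\label{contr}
E\sup_{t\le T}|(u_t-v_t)^+|_1^q\le N|(\psi-\tilde\psi)^+|_1^q .
\end{equation}
If $\psi\in BV$, then almost surely $u_t\in BV$ for all $t$, and for every $q>0$
\begin{equation}\label{BV}
E\sup_{t\in[0,T]}V(u_t)^q\le N\big(1+V(\psi)\big)^q .
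\end{equation}
Here $N=N(K,T,d,q)$.
\end{theorem}

To compare two equations we make one more assumption.

\begin{assumption}\label{Ac}
The coefficients $(a,b,f,\sigma,g)$ and $(\tilde a,\tilde b,\tilde f,\tilde\sigma,\tilde g)$ satisfy Assumptions \ref{Ax}, \ref{Au} and \ref{Ap}, with the same alternative in Assumption \ref{Au}. For a number $\eps\in[0,1]$ we have everywhere $|\alpha-\tilde\alpha|\le\eps^2$ and
$$
|\sigma-\tilde\sigma|+|D\sigma-D\tilde\sigma|+|b-\tilde b|+|f-\tilde f|+|g-\tilde g|
+\sum_i|\sigma^{ik}\nabla g^k-\tilde\sigma^{ik}\nabla\tilde g^k|\le\eps .
$$
\end{assumption}

\begin{theorem}\label{stab}
Let Assumption \ref{Ac} hold, and let $u$ and $v$ solve the two equations with initial values $\psi\in BV\cap L_2$ and $\tilde\psi\in L_2$. Then for every $q>0$
\begin{equation}\label{rate}
E\sup_{t\le T}|u_t-v_t|_1^q\le N\Big(|\psi-\tilde\psi|_1+\eps\big(1+V(\psi)\big)\Big)^q .
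\end{equation}
In particular, adding a viscosity term $\nu\Delta u\,dt$ to \eqref{eq}, with $\nu\le1/2$, changes the solution by $O(\sqrt\nu)$ in this sense.
\end{theorem}

\begin{remark}
The theorems apply to Burgers' equation $du=-uDu\,dt+g^k(x,u)\,dw^k$ with any Lipschitz $g$ of linear growth. They also apply to
$$
du+D_iF^i(x,u)\,dt+D_iG^{ik}(x,u)\circ dw^k=D_i\big(A^{ij}(x,u)D_ju\big)\,dt,\qquad A\ge0,
$$
if $A$ has bounded derivatives of orders $0,1,2$, $F$ of orders $1,2$, and $G$ of orders $1,2,3$. In its It\^o form one has $\sigma=-\partial_\xi G$, $g^k=-D_iG^{ik}$ and $\alpha=2A$. Deterministic equations fall under alternative (ii), and there the constants do not depend on the modulus of continuity in $\xi$.
\end{remark}

\begin{remark}
The results are sharp in three respects. Shocks show that $BV$ cannot be replaced by $W^1_1$ or by a space of higher order. The heat equation $u_t=\nu\Delta u$ started from a step function shows that the rate $\sqrt\nu$ is optimal. Finally, the $C^{1,1}$ norm of $a$ in $x$ cannot be replaced by a $C^{1,\gamma}$ norm with $\gamma<1$. To see this take $d=2$, let $l$ be the integer part of $n^{2/(1+\gamma)}$, put $a^{22}=n^{-2}\sin^2(2\pi lx^1)$, and let all other coefficients vanish. Then $a$ is bounded in $C^{1,\gamma}$ uniformly in $n$, and
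$$
u_t=n^{-1}\exp\big(-4\pi^2t\sin^2(2\pi lx^1)\big)\sin(2\pi nx^2)
$$
is a solution with $V(u_0)=4$ and $V(u_T)\ge cl/n\to\infty$.
\end{remark}

\begin{remark}
A solution with values in $[-R,R]$ remains a solution if the coefficients are changed for $|\xi|>R$. For bounded solutions the assumptions are therefore needed only locally in $\xi$. For unbounded solutions we do not treat the polynomial growth allowed in \cite{DV} and \cite{DHV}. When $g\ne0$ we also do not treat matrices $a$ that are less regular in $\xi$ than $C^{1,1}$.
\end{remark}

\section{Preliminaries}

We first check that Definition \ref{def} extends the usual notion of solution.

\begin{lemma}\label{ito}
Let Assumptions \ref{Ax}, \ref{Au} and \ref{Ap} hold. Let $u$ be an adapted, weakly continuous $L_2$-valued process with $\int_0^T|Du_t|_2^2\,dt<\infty$ (a.s.), which satisfies \eqref{eq}--\eqref{ini} in the sense of distributions. Then $u$ is a solution, with $U=\tau(x,u)Du$ and with equality in (b).
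\end{lemma}

\begin{proof}
Let $h$ be continuous, Lipschitz in $x$ and compactly supported in $\xi$. For $u\in W^1_2$ the function $\int_{-\infty}^{u(x)}h(x,\xi)\,d\xi$ is periodic, so its derivatives have zero integral. That is,
\begin{equation}\label{chain}
\int_\bT h(x,u)D_ju\,dx=-(\chi,D_jh).
\end{equation}
This gives (a).

Next, \eqref{eq} has the form $du=(D_iF^i+F^0)\,dt+G^k\,dw^k$. Almost surely $F^i$ and $|G|$ are square integrable and $F^0$ is integrable over $[0,T]\times\bT$. Put $\Phi(x,r)=\int_{-\infty}^r\phi(x,\xi)\,d\xi$, so that $(\chi,\phi)=\int\Phi(x,u)\,dx$. We mollify the equation in $x$, apply It\^o's formula to $\Phi$, integrate over $\bT$, and remove the mollification. The last step is justified because $\phi$ and $\nabla\phi$ are bounded and continuous. We get
\begin{align*}
d(\chi,\phi)={}&\int_\bT\Big\{\big(-a^{ij}D_i\phi+b^j\phi+\sigma^{jk}g^k\partial_\xi\phi\big)D_ju+f\phi\\
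&\qquad+\tfrac12\big(|g|^2-\alpha^{ij}D_iuD_ju\big)\partial_\xi\phi\Big\}\,dx\,dt\\
&+\int_\bT(\sigma^{ik}D_iu+g^k)\phi\,dx\,dw^k,
\end{align*}
where functions of $\xi$ are evaluated at $\xi=u$. By \eqref{chain} this is (c).

In particular, $\chi_t$ is weakly$^*$ continuous in $t$. Since $|\chi_s-\chi_t|=\chi_s+\chi_t-2\chi_s\chi_t$, it is continuous in $L_{1,\rm loc}$. Together with $\sup_t|u_t|_2<\infty$ this shows that $u$ is continuous in $L_1$.
\end{proof}

The next computation is only a motivation. Let $d=1$ and let $u$ be a smooth solution of $du=b(u)Du\,dt+g(x)\,dw$. Then $p=Du$ satisfies $dp=D(bp)\,dt+Dg\,dw$. It\^o's formula for $|p|$ produces the term $\delta_0(p)|Dg|^2$, for which there is no bound. However, $p$ is only one component of the vector $(p,-1)$, which gives the direction of $\nabla\chi$. Following \cite{GGK}, take the length $n=(1+p^2)^{1/2}$ of the whole vector. After an integration by parts,
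$$
\frac{d}{dt}E\int_\bT n\,dx=E\int_\bT\Big(-\frac{b'(u)p}{n}+\frac{|Dg|^2}{2n^3}\Big)dx\le N .
$$
In Section \ref{sec main} we use a difference quotient version of $\int n\,dx$, which makes sense in the presence of shocks.

To handle the diffusion we need Oleinik's inequality (see \cite{OR}, and \cite{GGK} for its use in the linear theory), in the following form.

\begin{lemma}\label{oleinik}
Let $\alpha$ be a smooth function on $\bR^n$ with values in the nonnegative symmetric $d\times d$ matrices, whose second derivatives are bounded by $K$. At a given point, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\alpha$. Then, in the corresponding orthonormal eigenbasis,
$$
|(\partial_l\alpha)_{ij}|^2\le N(\lambda_i+\lambda_j).
$$
\end{lemma}

\begin{proof}
A nonnegative function $h$ on $\bR$ satisfies $|h'|^2\le2h\sup|h''|$. Apply this on a line in the $l$th direction to $h=\langle\alpha e,e\rangle$, where $e=e_i\pm e_j$ and $e_i,e_j$ are the eigenvectors at the given point, and subtract.
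\end{proof}

\begin{lemma}\label{root}
Let $\alpha$ be a function on $\bR^n$ with values in the nonnegative symmetric $d\times d$ matrices, whose first derivatives are Lipschitz with constant $K$. Put $\tau=\sqrt\alpha$. Then $\tau$ and a version of each $(\partial_l\tau)\tau$ are Lipschitz with a constant $N=N(K,d,n)$. If $\tilde\alpha$ is another such function and $|\alpha-\tilde\alpha|\le\eps^2$ on $\bR^n$, then
\begin{equation}\label{rootstab}
|\tau-\tilde\tau|+|(\partial_l\tau)\tau-(\partial_l\tilde\tau)\tilde\tau|\le N\eps .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\alpha$ and $\tilde\alpha$ are smooth and positive definite. Write $\tau_l=\partial_l\tau$ and $\tau_{lr}=\partial_l\partial_r\tau$, and work in an eigenbasis at a fixed point. From $\tau\tau_l+\tau_l\tau=\partial_l\alpha$ we get
$$
(\tau_l)_{ij}=\frac{(\partial_l\alpha)_{ij}}{\sqrt{\lambda_i}+\sqrt{\lambda_j}},
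$$
which is bounded by Lemma \ref{oleinik}. Differentiating once more,
$$
\tau\tau_{lr}+\tau_{lr}\tau=R:=\partial_l\partial_r\alpha-\tau_l\tau_r-\tau_r\tau_l,\qquad |R|\le N .
$$
Hence
$$
(\tau_{lr}\tau)_{ij}=\frac{\sqrt{\lambda_j}}{\sqrt{\lambda_i}+\sqrt{\lambda_j}}\,R_{ij}
$$
is bounded, and so is $\partial_r(\tau_l\tau)=\tau_{lr}\tau+\tau_l\tau_r$.

For \eqref{rootstab} we may take $\eps>0$. Consider on $\bR^{n+1}$ the positive definite matrix
$$
\beta(x,s)=\alpha(x)+\sin^2(s/\eps)\big(\tilde\alpha(x)-\alpha(x)\big).
$$
By interpolation $|\partial_l(\tilde\alpha-\alpha)|\le N\eps$. Therefore all second derivatives of $\beta$ are bounded by $N$. Applying what we have just proved to $\beta$ and comparing $s=0$ with $s=\pi\eps/2$, we get \eqref{rootstab}.

In the general case we mollify $\alpha$ and $\tilde\alpha$ at scale $h$ and add $hI$. As $h\to0$, the square roots converge locally uniformly and their derivatives converge weakly$^*$. So the products $(\partial_l\tau)\tau$ converge weakly$^*$ on bounded sets. Being uniformly Lipschitz, they converge locally uniformly, and the estimates pass to the limit.
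\end{proof}

Let $S=(\tau,\sigma)$ be the matrix formed by the columns of $\tau$ followed by those of $\sigma$, so that $SS^*=2a$. Put
$$
s^k=D_iS^{ik},\qquad c^i=D_ja^{ij}-S^{ik}s^k,\qquad
\fc=\big(S,\,c,\,b,\,f,\,g,\,(\sigma^{ik}\nabla g^k)_{i\le d}\big).
$$
The function $s$ is bounded by $N$ but need not be continuous. On the other hand,
$$
c^i=\tfrac12\big(S^{jk}D_jS^{ik}-S^{ik}D_jS^{jk}\big)
$$
is a linear combination of entries of the matrices $(D_l\tau)\tau+(D_l\sigma)\sigma^*$, and we take its continuous version.

\begin{lemma}\label{coef}
Let Assumption \ref{Ac} hold, and let $\eta\in(0,1]$, $\eta\ge\eps$. There is a $\delta\in(0,\eta]$, equal to $\eta$ under alternative (i), such that for all $t$, $x$, $y$
\begin{equation}\label{close}
|\fc_t(x,\xi)-\tilde\fc_t(y,\zeta)|\le N\big(\eta+|x-y|\wedge1\big)\qquad\text{whenever }|\xi-\zeta|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
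The derivatives of $\alpha$ in $x$, and under (i) those in $z$, are Lipschitz in the same variables with constant $N$. By Lemma \ref{root} and the assumptions, $\fc$ is Lipschitz in $x$ with constant $N$, and $|\fc-\tilde\fc|\le N\eps$. Under (i) the lemma, used with $n=d+1$, shows that $\fc$ is also Lipschitz in $\xi$.

Under (ii), $D\sigma$ is uniformly continuous in $\xi$ by interpolation. So are $\tau$ and $(D_l\tau)\tau$, by \eqref{rootstab} applied to $\alpha_t(\cdot,\xi)$ and $\alpha_t(\cdot,\zeta)$. Hence $|\fc_t(y,\xi)-\fc_t(y,\zeta)|\le\eta$ for $|\xi-\zeta|\le\delta$ if $\delta$ is small.

In both cases we get \eqref{close} with $|x-y|$ in place of $|x-y|\wedge1$. Periodicity does the rest.
\end{proof}

\section{The main estimate}\label{sec main}

Let $\varphi^1(x)$ be a multiple of $(1+|x|^2)^{-(d+3)/2}$, and let $\varphi^2\in C_c^\infty(\bR^d)$ and $\kappa\in C_c^\infty(-1/2,1/2)$. All three are taken nonnegative, even and of unit integral. Put $\rho=\varphi^1*\varphi^2$. Then $\rho$ is comparable to $\varphi^1$, and
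\begin{equation}\label{rho}
(1+|x|)|D\rho|+(1+|x|)^2|D^2\rho|\le N\rho,\qquad\int_{\bR^d}|x|^2\rho\,dx<\infty .
\end{equation}
A subscript denotes rescaling with preserved integral; for instance, $\rho_\eta(x)=\eta^{-d}\rho(x/\eta)$. For $0<\delta\le\eta\le1$ define
$$
\theta(r)=\int_\bR(r-r')^+(\kappa_\delta*\kappa_\delta)(r')\,dr' .
$$
Then $r^+\le\theta(r)\le r^++\delta$ and $0\le\theta'\le1$. Moreover, $\theta'=0$ on $(-\infty,-\delta]$, and $\theta''=\kappa_\delta*\kappa_\delta$. For $u,v\in L_1$ put
$$
P(u,v)=\int_\bT\int_{\bR^d}\rho_\eta(x-y)\,\theta\big(u(x)-v(y)\big)\,dy\,dx .
$$
If $\delta=\eta\to0$ and $u$ is smooth, then $P(u,u)/\eta$ tends to a quantity comparable to the area of the graph of $u$.

\begin{lemma}\label{key}
Let Assumption \ref{Ac} hold, and let $\eta$ and $\delta$ be as in Lemma \ref{coef}. Let $u$ and $v$ be solutions of the two equations, and put $P_t=P(u_t,v_t)$. Then for every $q>0$
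$$
E\sup_{t\le T}P_t^q\le N(P_0+\eta)^q .
$$
\end{lemma}

\begin{proof}
Objects belonging to $v$ carry a tilde and are functions of $z'=(y,\zeta)$. The others are functions of $z=(x,\xi)$. Put $\bar\chi=1-\tilde\chi$ and
$$
\Gamma=\rho_\eta(x-y)\,\theta''(\xi-\zeta),\qquad
\Gamma_i=\partial_{x^i}\Gamma=-\partial_{y^i}\Gamma,\qquad
\Gamma_0=\partial_\xi\Gamma=-\partial_\zeta\Gamma ,
$$
with similar notation for second derivatives. For a function $F(z,z')$ we write
\begin{align*}
\langle F\rangle&=\int_\bT\int_{\bR^d}\int_{\bR^2}\chi_t(z)\,\bar\chi_t(z')\,F\,d\xi\,d\zeta\,dy\,dx,\\
[F]&=\int_\bT\int_{\bR^d}F\big(x,u_t(x),y,v_t(y)\big)\,dy\,dx .
\end{align*}
Thus $P_t=\langle\Gamma\rangle$. If $F$ vanishes for $|\xi-\zeta|>\delta$, then $\langle\partial_\xi\partial_\zeta F\rangle=-[F]$.

\emph{Step 1. An inequality for $dP_t$.}
Put $\phi^r(z)=\varphi^r_\eta(x)\kappa_\delta(\xi)$ for $r=1,2$. For $\bar z\in\bT\times\bR$ let
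$$
X_t(\bar z)=\int_{\bR^{d+1}}\chi_t(z)\phi^1(z-\bar z)\,dz,\qquad
Y_t(\bar z)=\int_{\bR^{d+1}}\bar\chi_t(z')\phi^2(z'-\bar z)\,dz' .
$$
Since $\Gamma(z,z')=\int\phi^1(z-\bar z)\phi^2(z'-\bar z)\,d\bar z$, we have $P_t=\int_{\bT\times\bR}X_tY_t\,d\bar z$. By (c), applied to the periodizations of $\phi^r(\cdot-\bar z)$, the processes $X(\bar z)$ and $1-Y(\bar z)$ are continuous semimartingales with values in $[0,1]$. Since $\tilde L\phi$ and $\tilde M\phi$ have zero integral, $-\tilde\chi$ may be replaced by $\bar\chi$ in the equation for $Y$.

We apply It\^o's product rule to $XY$ and integrate over $\bar z$. To justify the use of the ordinary and stochastic Fubini theorems, note that in all terms containing a derivative in $x$ one may replace $\chi$ by $\chi-\mathbf 1_{\xi<0}$, while $(\chi,\partial_\xi(g\phi))=\int g\phi\,(x,u)\,dx$. It follows that the coefficients of $dt$ and $dw$ in $dX$ are bounded and integrable in $\bar z$, with norms at most $C(1+|u_t|_2^2)$, where $C$ may depend on $\eta$ and $\delta$. The term with $m$ is controlled by the total mass of $m$. The same holds for $Y$.

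In carrying out the integration we use
\begin{align*}
\int Y_t(\bar z)\phi^1(z-\bar z)\,d\bar z&=\int\rho_\eta(x-y)\,\theta'(\xi-v_t(y))\,dy,\\
\int X_t(\bar z)\phi^2(z'-\bar z)\,d\bar z&=\int\rho_\eta(x-y)\,\theta'(u_t(x)-\zeta)\,dx .
\end{align*}
The first of these functions increases in $\xi$ and the second decreases in $\zeta$. We obtain
\begin{equation}\label{dP}
\begin{split}
dP_t={}&\Big\{\big\langle L\Gamma+\tilde L\Gamma+M^k\tilde M^k\Gamma\big\rangle+\big[\rho_\eta\theta'(f-\tilde f)\big]
+\tfrac12\big[\Gamma(|g|^2+|\tilde g|^2)\big]\Big\}\,dt\\
&-dA_t+\big\langle M^k\Gamma+\tilde M^k\Gamma\big\rangle\,dw^k_t .
\end{split}
\end{equation}
Here $L,M$ act on $z$, the operators $\tilde L,\tilde M$ act on $z'$, and $\theta'=\theta'(\xi-\zeta)$. The continuous increasing process $A$ comes from $m$ and $\tilde m$. By (b), and then (a) applied to $\phi^1$ and $\phi^2$,
$$
dA_t\ge\tfrac12\big[\Gamma(|U|^2+|\tilde U|^2)\big]\,dt\ge\big[\Gamma U^k\tilde U^k\big]\,dt
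=-\big\langle\partial_{x^i}\partial_{y^j}(\tau^{ik}\tilde\tau^{jk}\Gamma)\big\rangle\,dt .
$$
The expression $\langle M^k\tilde M^k\Gamma\rangle$ contains the term $\langle\partial_\xi\partial_\zeta(g^k\tilde g^k\Gamma)\rangle=-[g^k\tilde g^k\Gamma]$, which completes a square in \eqref{dP}. Collecting the terms, we get
\begin{equation}\label{dP2}
dP_t\le\big\{\langle I_1+I_2+I_3\rangle+J_1+J_2\big\}\,dt+\mu^k_t\,dw^k_t,
\end{equation}
where
\begin{align*}
I_1&=\partial_{x^j}(a^{ij}\Gamma_i)-\partial_{y^j}(\tilde a^{ij}\Gamma_i)+\partial_{x^i}\partial_{y^j}(S^{ik}\tilde S^{jk}\Gamma),\\
I_2&=-\partial_{x^i}(b^i\Gamma)-\partial_{y^i}(\tilde b^i\Gamma),\\
I_3&=-\partial_{x^i}(\sigma^{ik}g^k\Gamma_0)+\partial_{y^i}(\tilde\sigma^{ik}\tilde g^k\Gamma_0)
-\partial_{x^i}\partial_\zeta(\sigma^{ik}\tilde g^k\Gamma)-\partial_\xi\partial_{y^i}(g^k\tilde\sigma^{ik}\Gamma),\\
J_1&=\big[\rho_\eta\theta'(f-\tilde f)\big],\qquad J_2=\tfrac12\big[\Gamma|g-\tilde g|^2\big],\\
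\mu^k&=-\big\langle\partial_{x^i}(\sigma^{ik}\Gamma)+\partial_{y^i}(\tilde\sigma^{ik}\Gamma)\big\rangle+\big[\rho_\eta\theta'(g^k-\tilde g^k)\big].
\end{align*}

\emph{Step 2. Negligible terms.}
Put
$$
\ell=\eta+|x-y|,\qquad \Gamma^*=\rho_\eta(x-y)\,\delta^{-1}\mathbf 1_{|\xi-\zeta|\le\delta}.
$$
By \eqref{rho}, for $i,j=1,\dots,d$ and $r=1,2$,
\begin{equation}\label{symbol}
\Gamma+\ell|\Gamma_i|+\ell^2|\Gamma_{ij}|\le N\Gamma^*,\qquad[\rho_\eta\ell^r]\le N\eta^r .
\end{equation}
We write $F\approx0$ if $|\langle F\rangle|\le N(P_t+\eta)$, and we note two sufficient conditions for this.

First, the set $\{\xi<u,\ \zeta\ge v,\ |\xi-\zeta|\le\delta\}$ has area at most $2\delta((u-v)^++\delta)$. Hence
\begin{equation}\label{N1}
F\approx0\quad\text{if }|F|\le N\Gamma^*.
\end{equation}
Second, integrating in $\xi$ and using the second bound in \eqref{symbol}, we see that
\begin{equation}\label{N2}
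\partial_\xi H\approx0\quad\text{if $H$ is locally Lipschitz in $\xi$ and }|H|\le N\ell\,\Gamma^*.
\end{equation}

\emph{Step 3. The diffusion and the transport.}
Using $SS^*=2a$ and the definition of $c$, we find
\begin{align*}
I_1={}&\tfrac12(S-\tilde S)^{ik}(S-\tilde S)^{jk}\,\Gamma_{ij}\\
&+\big\{(c-\tilde c)^i+(S-\tilde S)^{ik}(s+\tilde s)^k\big\}\Gamma_i+s^k\tilde s^k\,\Gamma .
\end{align*}
The possibly discontinuous functions $s$ and $\tilde s$ enter only as bounded factors. By \eqref{close}, on the support of $\Gamma$ the coefficients of $\Gamma_{ij}$, $\Gamma_i$ and $\Gamma$ are bounded by $N\ell^2$, $N\ell$ and $N$. So $I_1\approx0$ by \eqref{symbol} and \eqref{N1}. In the same way
$$
I_2=-(b-\tilde b)^i\Gamma_i-(D_ib^i+D_i\tilde b^i)\Gamma\approx0 .
$$

Since $\theta'(\xi-\zeta)=0$ for $\xi-\zeta\le-\delta$, we have
$$
\theta'|f-\tilde f|\le\theta'\big(K|\xi-\zeta|+N\ell\big)\le N\big((\xi-\zeta)^++\ell\big).
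$$
Hence $|J_1|\le N(P_t+\eta)$. The two parts of $\mu$ have the same form as $\langle I_2\rangle$ and $J_1$. Estimating them in $l_2$ by Minkowski's inequality gives
\begin{equation}\label{mu}
|\mu_t|_{l_2}\le N(P_t+\eta).
\end{equation}

\emph{Step 4. The terms with $g$.}
Under alternative (ii) we have $I_3=0$ and $J_2=0$. Under (i) we have $\delta=\eta$, so by \eqref{close} and \eqref{symbol}
$$
J_2\le N\eta^{-1}[\rho_\eta\ell^2]\le N\eta .
$$
Expanding the derivatives in $I_3$ gives
$$
I_3=h^i\Gamma_{0i}+h\,\Gamma_0+e^i\Gamma_i+e\,\Gamma,
$$
where
\begin{align*}
h^i&=-(\sigma-\tilde\sigma)^{ik}(g-\tilde g)^k,\\
h&=-(D_i\sigma^{ik}+D_i\tilde\sigma^{ik})(g-\tilde g)^k-(\sigma^{ik}D_ig^k-\tilde\sigma^{ik}D_i\tilde g^k),\\
e^i&=(\sigma^{ik}\partial_\xi g^k-\tilde\sigma^{ik}\partial_\zeta\tilde g^k)-(\sigma-\tilde\sigma)^{ik}(\partial_\xi g+\partial_\zeta\tilde g)^k,\\
e&=-(D_i\sigma^{ik})\,\partial_\zeta\tilde g^k-(D_i\tilde\sigma^{ik})\,\partial_\xi g^k .
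\end{align*}
For $|\xi-\zeta|\le\delta$, \eqref{close} gives $|g-\tilde g|\le N(\ell\wedge1)$. Together with Assumption \ref{Au}(i) it yields
$$
|h^i|\le N\ell^2,\qquad|\partial_\xi h^i|+|h|+|e^i|\le N\ell,\qquad|\partial_\xi h|+|e|\le N .
$$
We now write
$$
I_3=\partial_\xi\big(h^i\Gamma_i+h\Gamma\big)+(e^i-\partial_\xi h^i)\Gamma_i+(e-\partial_\xi h)\Gamma .
$$
By \eqref{N2} and \eqref{N1} we get $I_3\approx0$.

\emph{Step 5. Conclusion.}
Put $y_t=P_t+\eta$. By \eqref{dP2} and Steps 3 and 4, $dy_t\le Ny_t\,dt+\mu^k_t\,dw^k_t$. It\^o's formula for $\log y_t$ then gives
$$
y_t\le y_0\,e^{Nt+Z_t},\qquad Z_t=\int_0^ty_s^{-1}\mu^k_s\,dw^k_s .
$$
By \eqref{mu} the quadratic variation of $Z$ on $[0,T]$ is at most $N$. Hence $E\sup_{t\le T}e^{qZ_t}\le N$, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{stab}}

We begin with the estimates, which hold for arbitrary solutions. Put
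$$
\omega_\eta(u)=\int_{\bR^d}\rho_\eta(h)\,|u(\cdot-h)-u|_1\,dh .
$$
Then $\omega_\eta(u)\to0$ as $\eta\to0$ for $u\in L_1$, and $\omega_\eta(u)\le N\eta V(u)$. From $r^+\le\theta(r)\le r^++\eta$ we get
\begin{equation}\label{Papprox}
\big|P(u,v)-|(u-v)^+|_1\big|\le\eta+\min\big(\omega_\eta(u),\omega_\eta(v)\big).
\end{equation}

Let $u$ and $v$ solve the same equation, so that $\eps=0$. Letting $\eta\to0$ in Lemma \ref{key} and using \eqref{Papprox} and Fatou's lemma, we obtain \eqref{contr}. Uniqueness follows.

Next take $v=u$. Since $u-u(\cdot-h)$ has zero mean, $\omega_\eta(u)\le2P(u,u)$. By \eqref{rho},
$$
|D(u*\rho_\eta)|_1\le\int_{\bR^d}|D\rho_\eta(h)|\,|u(\cdot-h)-u|_1\,dh\le N\eta^{-1}P(u,u).
$$
By the lower semicontinuity of $V$, along the sequence $\eta=1/n$,
$$
\sup_{t\le T}V(u_t)\le N\liminf_{\eta\to0}\,\eta^{-1}\sup_{t\le T}P(u_t,u_t).
$$
By \eqref{Papprox} we have $P(\psi,\psi)\le N\eta(1+V(\psi))$. Lemma \ref{key} and Fatou's lemma now give \eqref{BV}.

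To prove \eqref{rate} we may assume $\eps>0$, and we take $\eta=\eps$. By \eqref{Papprox},
\begin{align*}
|(u_t-v_t)^+|_1&\le P(u_t,v_t)+N\eps\big(1+V(u_t)\big),\\
P(\psi,\tilde\psi)&\le|\psi-\tilde\psi|_1+N\eps\big(1+V(\psi)\big).
\end{align*}
The same inequalities hold for $|(v_t-u_t)^+|_1$, with $P(v_t,u_t)$ and $P(\tilde\psi,\psi)$ and the same remaining terms. So \eqref{rate} follows from Lemma \ref{key} and \eqref{BV}.

It remains to construct a solution. We first do this for nondegenerate equations.

\begin{lemma}\label{visc}
Let Assumptions \ref{Ax}, \ref{Au} and \ref{Ap} hold, and let $\alpha\ge\eps^2I$ for some $\eps>0$. Then there is a process $u$ satisfying the hypotheses of Lemma \ref{ito}, and for every $q>0$
\begin{equation}\label{energy}
E\Big(\sup_{t\le T}|u_t|_2^2+\int_0^T|\tau_t(x,u_t)Du_t|_2^2\,dt\Big)^q\le N(1+|\psi|_2^2)^q,
\end{equation}
with $N$ independent of $\eps$.
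\end{lemma}

\begin{proof}
For $u\in L_2$ and a smooth function $\varphi$ on $\bT$ put
\begin{align*}
\cA_t(u,\varphi)&=\int_\bT\Big\{\int_0^{u(x)}\big(D_j(a_t^{ij}D_i\varphi)-D_i(b_t^i\varphi)\big)\,d\xi+f_t(x,u)\varphi\Big\}\,dx,\\
\cB^k_t(u,\varphi)&=\int_\bT\Big\{-\int_0^{u(x)}D_i(\sigma_t^{ik}\varphi)\,d\xi+g_t^k(x,u)\varphi\Big\}\,dx .
\end{align*}
For $u\in W^1_2$ these are the coefficients of $dt$ and $dw^k$ in \eqref{eq}, tested against $\varphi$. They are locally Lipschitz in $u\in L_2$, and
\begin{equation}\label{growth}
|\cA_t(u,\varphi)|\le N(1+|u|_2^2)|\varphi|_{C^2},\qquad
|\cB_t(u,\varphi)|_{l_2}\le N(1+|u|_2)|\varphi|_{C^1}.
\end{equation}

For smooth $u$ we have $\int h(x,u)D_iu\,dx=-\int\!\int_0^uD_ih\,d\xi\,dx$. Using this with $h=\xi b^i$, $h=\sigma^{ik}g^k$ and $h=\xi\sigma^{ik}$, we obtain
\begin{gather*}
2\cA_t(u,u)+\sum_k|\sigma_t^{ik}D_iu+g_t^k|_2^2\le-|\tau_tDu|_2^2+N(1+|u|_2^2),\\
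|\cB_t(u,u)|_{l_2}\le N(1+|u|_2^2).
\end{gather*}
Consequently, the Galerkin equations in the space of trigonometric polynomials of degree at most $n$ have global solutions $u^n$. By It\^o's formula and the Burkholder--Davis--Gundy and Gronwall inequalities, these satisfy \eqref{energy}. In particular, they are bounded in $L_2(\Omega\times[0,T];W^1_2)$.

Fix $r>d/2+2$. By \eqref{growth} and \eqref{energy}, $E|u^n_t-u^n_s|^4_{W^{-r}_2}\le C|t-s|^2$ with $C$ independent of $n$. It follows, as in \cite{FlG}, that the laws of $u^n$ are tight in
$$
\mathcal X=L_2(0,T;L_2)\cap C([0,T];W_2^{-r}).
$$

We use the following criterion \cite[Lemma 1.1]{GK}. A sequence of random elements of a Polish space converges in probability if every pair of its subsequences has a further subsequence along which the joint laws converge to a law carried by the diagonal.

Given two subsequences $u^n$ and $u^l$, Skorokhod's theorem provides, along a further subsequence, copies of $(u^n,u^l,w)$ converging almost surely to some $(u',u'',w')$. The forms $\cA$ and $\cB$ are continuous on $L_2$, and all moments are bounded. We may therefore pass to the limit in the martingale property of
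$$
\int_\bT(u^n_t-u^n_0)\varphi\,dx-\int_0^t\cA_s(u^n_s,\varphi)\,ds,
$$
in its quadratic variation and in its covariations with the $w^k$, for every trigonometric polynomial $\varphi$. The same applies to $u^l$. Thus $u'$ and $u''$ satisfy \eqref{eq}--\eqref{ini} in the sense of distributions, with the same Wiener processes $w'$ and with respect to the filtration generated by the triple.

Since $\tau$ is bounded and continuous in $\xi$, $\tau(x,u^n)Du^n$ converges weakly to $\tau(x,u')Du'$ along any subsequence on which it is bounded in $L_2([0,T]\times\bT)$. So $u'$, and likewise $u''$, satisfies \eqref{energy} by lower semicontinuity. By Lemma \ref{ito} both are solutions, and by \eqref{contr} they coincide.

Hence $u^n$ converges in probability in $\mathcal X$ on the original probability space. By the same passage to the limit, its limit has the required properties.
\end{proof}

Now let $u^\eps$, $\eps\in(0,1]$, be the solution given by Lemmas \ref{visc} and \ref{ito} when $a$ is replaced by $a+\frac12\eps^2I$. The corresponding objects are $\tau^\eps=(\alpha+\eps^2I)^{1/2}$, $U^\eps=\tau^\eps Du^\eps$, $\chi^\eps$ and $m^\eps$. These equations satisfy our assumptions with a common constant. By \eqref{contr} and \eqref{rate}, for every $\psi'\in BV\cap L_2$ and $\eps'\le\eps$,
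$$
E\sup_{t\le T}|u^\eps_t-u^{\eps'}_t|_1^2\le N\Big(|\psi-\psi'|_1+\eps\big(1+V(\psi')\big)\Big)^2 .
$$
So $u^\eps$ converges in $L_2(\Omega;C([0,T];L_1))$, as $\eps\to0$, to an adapted process $u$. By \eqref{energy}, $\sup_t|u_t|_2<\infty$ (a.s.).

Also by \eqref{energy}, $U^\eps$ is bounded in $L_2(\Omega\times[0,T]\times\bT)$, and the total mass of $m^\eps$ is bounded in $L_2(\Omega)$. Along a subsequence, $U^\eps\to U$ weakly, and $m^\eps\to m$ weakly$^*$ in the dual of $L_2(\Omega;C_0([0,T]\times\bT\times\bR))$. The limit $m$ is a random finite nonnegative measure. We verify Definition \ref{def}.

Property (a) passes to the limit, because $\phi(x,u^\eps)$ and $\chi^\eps$ converge strongly, while $U^\eps\to U$ weakly, $\tau^\eps\to\tau$ uniformly and $D\tau^\eps\to D\tau$ weakly$^*$.

For (b), let $\gamma\ge0$ be a bounded random variable and let $\phi\ge0$ belong to $C_0([0,T]\times\bT\times\bR)$. Then
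$$
E\gamma\int\phi\,dm^\eps\ge E\gamma\int_0^T\!\!\int_\bT\phi(t,x,u^\eps)\big(U^\eps\cdot U-\tfrac12|U|^2\big)\,dx\,dt .
$$
Letting $\eps\to0$ gives (b).

In (c), all terms except the one with $m^\eps$ converge in $L_1(\Omega)$, uniformly in $t$. After multiplication by a bounded random variable and a bounded function of $t$, and integration over $\Omega\times[0,T]$, the remaining term converges too. So (c) holds for almost every $(\omega,t)$, and by right continuity almost surely for all $t<T$. If we discard the part of $m$ carried by $\{t=T\}$, which does not affect (b), then (c) holds also for $t=T$.

Thus $u$ is a solution, and both theorems are proved. \qed

\end{document}
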